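\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Boxed, spiked and merged lattice $3$-polytopes:\\ a short proof of the trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blanco and Santos proved that a lattice $3$-polytope with width at least two and seven or more lattice points is boxed, spiked or merged. Their proof depends on the classifications of lattice $3$-polytopes with five and with six lattice points, and on an exhaustive search among polygons. We give a short proof whose only input is that empty lattice triangles are unimodular.

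With White's theorem we also recover the one exceptional polytope with six lattice points. Finally, we shorten the arguments that reduce the spiked and the boxed polytopes of each size to a finite list of candidates.
\end{abstract}

\noindent\textbf{Keywords:} lattice polytope, lattice width, essential vertex, enumeration.\\
\textbf{Mathematics Subject Classification:} 52B20, 52B10.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give a new proof of the structure theorem behind the enumeration of lattice $3$-polytopes by Blanco and Santos~\cite{BS}. We begin with their definitions.

The \emph{size} of a lattice polytope is the number of its lattice points. Polytopes are considered up to \emph{equivalence}, that is, up to affine automorphisms of the lattice. An affine functional $f$ on $\R^d$ is \emph{primitive} if $f(\Z^d)=\Z$. A finite set $A\subseteq\Z^d$ has \emph{width larger than one} if no primitive functional maps it into $\{0,1\}$. For brevity we call such a set \emph{wide}; it is necessarily $d$-dimensional. By the vertices of $A$ we mean those of $\conv(A)$, and every term defined for sets applies to a lattice polytope through its set of lattice points. If $v$ is a vertex of $P$, then $P^v$ is the convex hull of the other lattice points of $P$, and $P^{vw}:=(P^v)^w$.

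\begin{definition}
Let $A\subseteq\Z^d$ be wide. A vertex $v$ of $A$ is \emph{essential} if some primitive functional maps $A\setminus\{v\}$ into $\{0,1\}$. We call such a functional a \emph{witness} for $v$. The set $A$ is \emph{quasi-minimal} if it has at most one non-essential vertex.
\end{definition}

\begin{definition}
Let $P$ be a wide lattice $3$-polytope and $A=P\cap\Z^3$. Then $P$ is:
\begin{itemize}
\item \emph{Merged}, if it has two non-essential vertices $v,w$ with $P^{vw}$ three-dimensional.
\item \emph{Boxed}, if it has three essential vertices $v_1,v_2,v_3$ with witnesses $f_1,f_2,f_3$ whose linear parts are independent. The other points of $A$ are then vertices of the parallelepiped $\bigcap_i f_i^{-1}([0,1])$, so $P$ has size at most $11$.
\item \emph{Spiked}, if it is quasi-minimal and there is an affine map $\pi:\R^3\to\R^2$ with $\pi(\Z^3)=\Z^2$ such that each vertex of $A':=\pi(A)$ has only one preimage in $A$, and $\pi$ gives a bijection between the essential vertices of $A$ and those of $A'$.
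\end{itemize}
\end{definition}

The result we reprove is the following. In it,
\[
E:=\conv\{(1,0,0),\,(0,1,0),\,(-1,-1,0),\,(1,2,3),\,(-1,-2,-3)\}.
\]

\begin{theorem}[Blanco and Santos; see Theorems~\ref{thm:dichotomy}, \ref{thm:seven} and~\ref{thm:six}]
\label{thm:main}
Every wide lattice $3$-polytope of size at least seven is boxed, spiked or merged. More precisely:
\begin{enumerate}
\item Every quasi-minimal lattice $3$-polytope is boxed or spiked.
\item Up to equivalence, exactly one wide lattice $3$-polytope is neither quasi-minimal nor merged. It is $E$, and it has size six.
\end{enumerate}
\end{theorem}

Part (1) is linear algebra, and we keep the argument of~\cite{BS} for it. The difficulty is in part (2). If $P$ is neither quasi-minimal nor merged, then its lattice points are a planar set $B$ and two vertices $u$ and $v$, both at lattice distance at least two from the plane of $B$. The proof in~\cite{BS}, which is the only one we know of, shows that $B$ is quasi-minimal. It then lists the quasi-minimal polygons with the help of an exhaustive search, and goes through that list using the classifications in sizes five and six~\cite{BS5,BS6}. The pyramids $P^u$ and $P^v$ are also covered by Karpenkov's classification of completely empty pyramids~\cite{Karpenkov}.

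Our proof, in Section~\ref{sec:main}, uses none of these classifications. We look instead at the witness of a vertex of $P$ lying in $B$, and observe that it forces all but two points of $B$ onto a line. Comparing two such lines gives a contradiction as soon as $|B|\ge5$. White's theorem on empty tetrahedra is needed only for sizes below seven.

To use Theorem~\ref{thm:main} for enumeration, one must be able to list the spiked and the boxed polytopes of a given size. Sections~\ref{sec:spiked} and~\ref{sec:boxed} give short proofs of the results of~\cite{BS} that make this possible.

\begin{theorem}[see Corollary~\ref{cor:spiked} and Theorem~\ref{thm:boxed}]
Let $P$ be a wide lattice $3$-polytope of size $n\ge7$.
\begin{enumerate}
\item If $P$ is spiked, then it has at most five vertices and is equivalent to a polytope in $P'\times[-3n,3n]$, where $P'$ is one of eight fixed polygons.
\item If $P$ is boxed, then it is equivalent to a polytope in $[-6,7]^3$, the lattice being either $\Z^3$ or $D:=\{(x,y,z)\in\Z^3: x+y+z \text{ is even}\}$.
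\end{enumerate}
\end{theorem}

The constants in (2) are those of~\cite{BS}. Here they come from one planar observation, which replaces the three technical lemmas of~\cite[Section~4.4]{BS}. Section~\ref{sec:enumeration} recalls how the enumeration procedure follows.

Throughout, $x,y,z$ are the coordinate functionals. A lattice simplex is \emph{empty} if its only lattice points are its vertices. We use freely that an empty triangle is \emph{unimodular}, meaning that its vertices are an affine basis of the lattice in its plane.

\section{The trichotomy: boxed, spiked or merged}
\label{sec:main}

Let $f$ be a witness for a vertex $v$ of a wide set $A$. Then $1-f$ is a witness too, and:
\begin{itemize}
\item[(W1)] $f(v)\notin\{0,1\}$. Hence $v$ is the only maximizer, or the only minimizer, of $f$ on $A$.
\item[(W2)] $f$ is constant on every line that contains three points of $A\setminus\{v\}$.
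\end{itemize}

\subsection{Spiked or boxed}

\begin{theorem}
\label{thm:dichotomy}
Every quasi-minimal lattice $3$-polytope $P$ is boxed or spiked.
\end{theorem}

\begin{proof}
We follow~\cite[Section~2.1]{BS}. Let $A=P\cap\Z^3$, and choose a witness $f_v$ for each essential vertex $v$. If three of them have independent linear parts, then $P$ is boxed. Otherwise they are all constant along some rational direction. Let $\pi$ be the lattice projection in that direction. The set $A'=\pi(A)$ is wide, and each $f_v$ descends to a primitive functional on $\Z^2$.

By (W1), an essential vertex of $A$ is alone in its fiber and maps to an essential vertex of $A'$. A vertex of $A'$ with several preimages would therefore be the image of an edge of $P$ with two non-essential endpoints, and there is no such edge. Finally, a witness for a vertex of $A'$ pulls back to a witness for its unique preimage. So $P$ is spiked.
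\end{proof}

\subsection{Quasi-minimal or merged}
\label{sec:seven}

\begin{theorem}
\label{thm:seven}
Every wide lattice $3$-polytope of size at least seven is quasi-minimal or merged.
\end{theorem}

We need two elementary facts. Both can be read from the classifications in~\cite{BS5,Karpenkov}, but direct proofs are short. The second proof uses the standard relation among consecutive rays of a unimodular planar fan (see~\cite[Section~2.5]{Fulton}).

\begin{lemma}
\label{lem:one}
Let $s\in\Z^k$ and let $h\ge1$ be an integer. The pyramid with base $[0,1]^k\times\{0\}$ and apex $(s,h)$ contains a lattice point at height one.
\end{lemma}

\begin{proof}
Its section at height one is $\prod_i[s_i/h,\,(s_i+h-1)/h]$, and each factor contains an integer.
\end{proof}

\begin{lemma}
\label{lem:edge}
Suppose the lattice points of a lattice $3$-polytope $T$ are four or more collinear points and two others. Then $T$ is not wide.
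\end{lemma}

\begin{proof}
Project along the line. The image of $T$ is a lattice triangle $\conv\{0,c,d\}$, where $0$ is the image of the line. Let $\lambda$ be the linear functional with $\lambda(c)=\lambda(d)=1$. The fiber of $T$ over a point $p$ of the triangle has lattice length at least $3(1-\lambda(p))$. If $p$ is a non-zero lattice point with $\lambda(p)\le 2/3$, this fiber contains a lattice point that $T$ does not have. So all non-zero lattice points of the triangle satisfy $2/3<\lambda\le1$.

In particular they lie on different rays from $0$, and we order them by angle as $c=p_0,p_1,\dots,p_r=d$. The triangles $\conv\{0,p_i,p_{i+1}\}$ are empty, hence unimodular. Thus $p_{i-1}+p_{i+1}=t_ip_i$ with $t_i\in\Z$ for $0<i<r$. Applying $\lambda$ gives $4/3<t_i<3$, so $t_i=2$, and all the $p_i$ lie on the segment from $c$ to $d$. Then $\lambda$ equals $1$ on the lattice basis $p_0,p_1$. It is therefore primitive, and its pullback maps $T$ onto $[0,1]$.
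\end{proof}

For the rest of this subsection, let $P$ be a wide lattice $3$-polytope that is neither quasi-minimal nor merged. It has two non-essential vertices $u$ and $v$, and the set
\[
B:=(P\cap\Z^3)\setminus\{u,v\}
\]
is not three-dimensional. Since $B\cup\{u\}$ and $B\cup\{v\}$ are wide, $B$ spans a plane, which we take to be $H=\{z=0\}$, and $|z(u)|,|z(v)|\ge2$. In particular,
\begin{equation}
\label{eq:gap}
\text{$P$ has no lattice point with $z=\pm1$.}
\end{equation}
The next lemma is the main step.

\begin{lemma}
\label{lem:line}
Suppose that no line contains all but one of the points of $B$. Then each vertex $w$ of $P$ in $B$ has a witness $g$ such that, for some $m\in B\setminus\{w\}$,
\[
g=1 \text{ on } \{u,v,m\},\qquad g=0 \text{ on } B\setminus\{w,m\}.
\]
\end{lemma}

\begin{proof}
The set $B\setminus\{w\}$ spans $H$, so $P^{uw}$ is three-dimensional. As $P$ is not merged, $w$ is essential. Let $g$ be a witness for it. If $g$ were constant on $H$, its values at $u$ and on $H$ would differ by $|z(u)|\ge2$. So $g$ is not constant on $H$, and it takes both values $0$ and $1$ on $B\setminus\{w\}$. Hence $g$ and $z$ belong to a system of lattice coordinates.

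Within the plane $\{g=g(u)\}$, the point $u$ is then at lattice distance $|z(u)|$ from the line $\{z=0\}$. If that line contained two points of $B$, Lemma~\ref{lem:one} with $k=1$ would contradict~\eqref{eq:gap}. So the value $g(u)$ is taken exactly once on $B\setminus\{w\}$, and the same holds for $g(v)$. Since $B\setminus\{w\}$ has at least three points, $g(u)=g(v)$. If this common value is $0$, replace $g$ by $1-g$.
\end{proof}

We call $H\cap\{g=0\}$ \emph{the line of $w$}. The points of $B$ outside it are exactly $w$ and $m$.

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Suppose that $P$ is as above and $|B|\ge5$. By Lemma~\ref{lem:edge} applied to $P^v$, the hypothesis of Lemma~\ref{lem:line} holds. Since $P$ has at least four vertices, two of them, $w_1$ and $w_2$, are in $B$. Let $g_i$ and $m_i$ be given by Lemma~\ref{lem:line}, and let $\ell_i$ be the line of $w_i$.

\smallskip
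(a) \emph{We may assume that $\ell_1=\ell_2$.} Suppose the lines differ. Each contains $|B|-2\ge3$ points of $B$, of which at most one is on the other line and at most two are off it. So the lines meet in a point $o\in B$, and
\[
B\cap\ell_2=\{o,m_1,w_1\},\qquad B\cap\ell_1=\{o,m_2,w_2\},\qquad |B|=5.
\]
The map $(g_1,g_2,z)$ sends $o,m_1,m_2$ to $(0,0,0),(1,0,0),(0,1,0)$, so it is a system of lattice coordinates. In it, $u$ and $v$ lie on the line $\{x=y=1\}$, and $w_1=(a,0,0)$, $w_2=(0,b,0)$ with $a,b\notin\{0,1\}$.

The point $(1,1,0)$ is not in $B$, hence not in $P$. This has two consequences. First, $u$ and $v$ are on the same side of $H$, so $\conv(B)$ is a facet of $P$. Second, $a$ and $b$ are not both at least two; say $a<0$. Then $m_1$ is the only point of $B$ with $x>0$, so it is a vertex of $P$. By (W2) its line is $\ell_1$. We replace $w_2$ by $m_1$.

\smallskip
(b) \emph{The case $\ell_1=\ell_2$ is impossible.} Here $\{w_1,m_1\}=\{w_2,m_2\}$, so $m_2=w_1$. The restrictions of $g_1$ and $g_2$ to $H$ are primitive and vanish on the same line. They are different, because $g_2(w_1)=1\ne g_1(w_1)$. So they are opposite, and $g_1+g_2$ is an integer multiple of $z$. It takes the value $2$ at both $u$ and $v$, which forces $z(u)=z(v)=\pm2$.

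Now $u$, $v$ and the vertices of a unimodular triangle in $B$ are five lattice points with even $z$. Two of them are congruent modulo $2$, and they are not both vertices of the triangle. Their midpoint is a lattice point of $P$ that is not a vertex and is not in $H$, a contradiction.
\end{proof}

Theorems~\ref{thm:dichotomy} and~\ref{thm:seven} prove the trichotomy for all sizes from seven on.

\subsection{The exception in size six}

\begin{theorem}
\label{thm:six}
A wide lattice $3$-polytope of size at most six is neither quasi-minimal nor merged if and only if it is equivalent to $E$. The polytope $E$ is wide and has size six.
\end{theorem}

Here, and only here, we use White's theorem~\cite{White}; see also~\cite[Theorem~4]{KR}. It says that no empty tetrahedron is wide. In its arithmetic form it says the following. If an empty tetrahedron has a facet in $\{z=0\}$ and fourth vertex $(a,b,h)$ with $h\ge2$, then the three barycentric coordinates of $(a,b,0)$ with respect to that facet are coprime to $h$, and one of them is $1$ modulo $h$.

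\begin{proof}
Put $c_1=(1,0,0)$, $c_2=(0,1,0)$ and $c_3=(-1,-1,0)$, with indices modulo $3$.

We first check $E$. The functionals $-2x+y$, $x-2y+z$ and $x+y-z$ vanish at $\pm(1,2,3)$, and the $i$-th one equals $1$ at $c_{i+1}$ and $c_{i+2}$. So the lattice points of each of the six tetrahedra $\conv\{0,\pm(1,2,3),c_{i+1},c_{i+2}\}$ (one for each $i$ and each sign) lie on two primitive edges. These tetrahedra cover $E$, which thus has size six. The same functionals show that the $c_i$ are essential. After removing one of $\pm(1,2,3)$ the set is still wide: a functional that is not constant on $\{z=0\}$ takes at least three values on $\{0,c_1,c_2,c_3\}$, and $z$ varies by $3$. So $\pm(1,2,3)$ are exactly the non-essential vertices, and removing both leaves a triangle. Hence $E$ is neither quasi-minimal nor merged.

Conversely, let $P$, $u$, $v$ and $B$ be as in Section~\ref{sec:seven}, with $|B|\le4$. The wide polytope $P^v$ is not an empty tetrahedron, so $|B|=4$. By Lemma~\ref{lem:one} with $k=2$ and~\eqref{eq:gap}, $B$ is not the vertex set of a quadrilateral, which would be a unimodular parallelogram. So either three points of $B$ are collinear, or one is interior to the triangle formed by the others. Accordingly, we may take $B=\{0,c_1,c_2,-c_1\}$ or $B=\{0,c_1,c_2,c_3\}$. Write $u=(a,b,h)$, where we may assume $h\ge2$. Congruences are modulo $h$.

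\smallskip
(a) \emph{The case $B=\{0,c_1,c_2,-c_1\}$ is impossible.} White's theorem for the triangles $\conv\{0,\pm c_1,c_2\}$ gives that $b$ is a unit modulo $h$, and that either $b\equiv1$, or $a$ is congruent to one of $1,-b$ and also to one of $-1,b$. In the second alternative, $b\equiv1$, $2\equiv0$ or $2b\equiv0$. The last two mean $h=2$, and then $b\equiv1$ again. So $y-\frac{b-1}{h}z$ is a primitive functional. It maps $B\cup\{u\}$ into $\{0,1\}$, a contradiction.

\smallskip
(b) \emph{If $B=\{0,c_1,c_2,c_3\}$, then $h=3$ and $b\equiv-a\not\equiv0$.} Let $(\alpha_1,\alpha_2,\alpha_3)=(b,-a,a-b)$. The barycentric coordinates of $(a,b,0)$ with respect to $0,c_i,c_{i+1}$ are $1-\alpha_i+\alpha_{i+1}$, $-\alpha_{i+1}$ and $\alpha_i$. So the $\alpha_i$ are units, and for each $i$
\[
\alpha_i\equiv\alpha_{i+1},\qquad\text{or}\qquad \alpha_{i+1}\equiv-1,\qquad\text{or}\qquad \alpha_i\equiv1.
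\]
Since the three units add up to zero, no two of them are opposite. Hence $h>2$, and one of the residues $\pm1$ does not occur among them. If $-1$ does not occur, then $\alpha_i\not\equiv1$ implies $\alpha_{i+1}\equiv\alpha_i$, and going around the cycle shows that all three are congruent. If $1$ does not occur, we go around the other way. Thus $3\alpha_1\equiv0$ and $\alpha_1\equiv\alpha_2$, which is the claim.

\smallskip
(c) \emph{$P$ is equivalent to $E$.} Step (b) applies to $v$ as well. So $z(u),z(v)\in\{3,-3\}$ and $u\equiv\pm v\pmod 3$. If $u\equiv v$, then $(2u+v)/3$ is a lattice point of $P$ that is neither a vertex nor in $H$. Therefore $u\equiv-v$. The centroid $t=(u+v)/3$ of $0,u,v$ is then a lattice point of $P$ and not a vertex, so $t\in B$.

Take $g$ and $m$ from Lemma~\ref{lem:line}, for any vertex $w$ of $P$ in $B$. We have $3g(t)=2+g(0)$ and $g(0)\in\{0,1\}$, so $g(t)=g(0)=1$. Hence $t=m=0$, that is, $v=-u$. A shear fixing $H$, followed if necessary by the exchange of $x$ and $y$, takes $u$ to $(1,2,3)$.
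\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The shape of spiked $3$-polytopes}
\label{sec:spiked}

This section is a condensed version of the analysis in~\cite[Section~3]{BS}. As there, we use two classical facts on lattice polygons~\cite{Rabinowitz,PRV}. The only wide one with no interior lattice point is $2\Delta:=\conv\{(0,0),(2,0),(0,2)\}$. There are five triangles with exactly one interior lattice point, called \emph{reflexive}, and their normalized areas are at most $9$.

\begin{theorem}
\label{thm:spiked}
Let $P$ be a spiked $3$-polytope of size $n\ge7$, let $A'$ be the projection of its lattice points, and let $P'=\conv(A')$. Up to equivalence, one of the following holds:
\begin{enumerate}
\item $P'=2\Delta$.
\item $A'$ consists of the vertices and the interior lattice point of a reflexive triangle.
\item $A'=\{(0,0),(1,0),(-1,0),(0,1),(s,-1)\}$ with $s\in\{0,-1,-2\}$.
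\end{enumerate}
\end{theorem}

\begin{proof}
Like $P$, the set $A'$ has at least three essential vertices and at most one other vertex. By (W1), three witnesses for different vertices cannot all be parallel. Two independent ones map all but two points of $A'$ injectively to $\{0,1\}^2$, so $|A'|\le6<n$. Hence some $o\in A'$ has several preimages, and $o$ is not a vertex. We use two observations.
\begin{itemize}
\item[(i)] \emph{If $q\in A'$ has several preimages, then the first lattice point on the way from $q$ to any other point of $A'$ is in $A'$.} This is Lemma~\ref{lem:one} with $k=1$, in the plane over that segment.
\item[(ii)] \emph{If $q\in A'$ is not a vertex, then each interior lattice point of $P'$ lies on a segment from $q$ to a vertex.} Indeed, each triangle joining $q$ to an edge misses an essential vertex, and so has no interior lattice point.
\end{itemize}
Assume that (1) fails, so that $P'$ has an interior lattice point. By (ii) and (i) with $q=o$, some interior lattice point $p$ belongs to $A'$. If $A'$ consists of $p$ and three vertices, then $p=o$, and (i) and (ii) show that $p$ is the only interior lattice point. This is case (2).

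Otherwise, we claim that $p$ lies between two points of $A'$ on a line $L$ that misses two essential vertices $v_1,v_3$. If $P'$ is a triangle, apply (ii) to a non-vertex $q\ne p$. If it is not, take non-adjacent essential vertices $v_1,v_3$ and a diagonal separating them. Neither of the two pieces has an interior lattice point, so $p$ is on the diagonal.

By (W2), the witnesses for $v_1$ and $v_3$ are constant on $L$. As $A'$ is wide, it follows that $v_1$ and $v_3$ are at lattice distance one from $L$, on opposite sides, and that the rest of $A'$ is in $L$. A third essential vertex $v_2$ lies in $L$. Its witness $f$ is not constant on $L$, since $|f(v_1)-f(v_3)|\le1$. By (W2) again, $A'\cap L$ has just three points $q,p,v_2$, in this order.

These are consecutive lattice points of $L$. If $p$ has several preimages, this follows from (i). If not, $q$ has $n-4\ge3$ preimages, and $p$ is next to $q$ by (i). In the plane over $L$, take lattice coordinates in which $(-1,0),(0,0),(1,0)$ are preimages of $q$ and $(t,h)$, with $h\ge2$, is the preimage of $v_2$. Then $(\lfloor t/h\rfloor,1)$ and $(\lceil t/h\rceil,1)$ are in $P$ and project to $p$, so $h$ divides $t$. The segment from $(0,0)$ to $(t,h)$ now gives $h+1$ points of $A'\cap L$, so $h=2$.

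We may thus write $q=(-1,0)$, $p=(0,0)$, $v_2=(1,0)$, $v_1=(0,1)$ and $v_3=(s,-1)$. Normalizing $f(p)=0$ gives $f=-x+cy$. Both $f(v_1)=c$ and $f(v_3)=-s-c$ are in $\{0,1\}$, which gives (3).
\end{proof}

For $s=-2$ the polygon in (3) is a reflexive triangle. So $P'$ is one of six triangles or one of two quadrilaterals.

\begin{corollary}
\label{cor:spiked}
A spiked $3$-polytope of size $n\ge7$ is equivalent to one of the following, where the projection forgets $z$:
\begin{enumerate}
\item A tetrahedron projecting onto $2\Delta$ or onto a reflexive triangle, with $0\le z\le8$ at the three vertices over the corners and $|z|<n+8$ at the fourth.
\item $\conv\{(1,0,0),(0,1,0),(-1,0,a),(s,-1,b),(0,0,c)\}$, with $s\in\{0,-1\}$ and $|a|,|b|,|c|<3n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The fiber of $P$ over a lattice point has length less than $n$. Besides the vertices over the corners of $P'$, which include all essential ones, $P$ has at most one more vertex.

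Suppose $P'$ is a triangle, of normalized area $N\le9$. The barycentric coordinates of $P'$, multiplied by $N$, are integer functionals. Adding multiples of them to $z$ puts the three heights over the corners in $[0,N-1]$. The fourth vertex is joined to the opposite facet by a vertical segment of length less than $n$.

If $P'$ is a quadrilateral, use the coordinates of Theorem~\ref{thm:spiked}(3), and choose $z$ so that $(0,0,0)$, $(1,0,0)$ and $(0,1,0)$ are in $P$. Then $P$ has the form (2), with $c=0$ if there is no fifth vertex. It contains $(0,0,c)$, $(0,0,a/2)$, and either $(0,0,b/2)$ (if $s=0$) or $(0,0,b/3)$ (if $s=-1$). The bounds follow.
\end{proof}

\section{A bound for boxed $3$-polytopes}
\label{sec:boxed}

Let $P$ be boxed, of size at least seven, and let $C$ be the set of its lattice points other than $v_1,v_2,v_3$. We use the witnesses $f_1,f_2,f_3$ as coordinates $x,y,z$, so that $C\subseteq\{0,1\}^3$ and $|C|\ge4$. After replacing some $f_i$ by $1-f_i$, we have $0\in C$. The ambient lattice becomes a sublattice $\Lambda\subseteq\Z^3$ on which each coordinate takes all integer values.

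\subsection{The lattice}

The following lemma and its division into cases come from~\cite[Section~4.1]{BS}.

\begin{lemma}
\label{lem:lattice}
The witnesses can be chosen so that either $\Lambda=\Z^3$, or $\Lambda=D$ and $C=D\cap\{0,1\}^3$.
\end{lemma}

\begin{proof}
Four affinely independent vertices of the cube either generate $\Z^3$, or are alternate vertices and generate a coset of the index two lattice $D$. This settles the case where $C$ is three-dimensional. If $C$ is the vertex set of a facet, then $\Lambda=\Z^3$.

Otherwise $C$ is the vertex set of a diagonal rectangle, say in the plane $\{x=y\}$. Then $\Lambda=\{x\equiv y \bmod r\}$ for some $r\ge1$. Suppose $r\ge2$, and let $\varphi=(x-y)/r$. This functional is primitive on $\Lambda$ and vanishes on $C$ and at $v_3$. Deleting vertices shows that $\conv(C\cup\{v_i\})$ has no lattice points besides $C$ and $v_i$, so $|\varphi(v_i)|\le1$ by Lemma~\ref{lem:one}. As $P$ is wide, $\varphi(v_1)=-\varphi(v_2)=\pm1$. Thus one of $\pm\varphi$ is a witness for $v_1$, and $(\pm\varphi,y,z)$ maps $\Lambda$ onto $\Z^3$.
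\end{proof}

\subsection{The three outer vertices}

\begin{theorem}
\label{thm:boxed}
With witnesses as in Lemma~\ref{lem:lattice}, $P\subseteq[-6,7]^3$.
\end{theorem}

\begin{proof}
Each $v_i$ lies on the line spanned by an edge of the cube. If $\Lambda=D$, that edge contains a point of $C$, and $v_i$ must be the next point of $D$ along the line. So $P\subseteq[-2,3]^3$.

Let $\Lambda=\Z^3$. By the symmetries of the cube, it suffices to assume $v_3=(0,0,a)$ and show $a\le7$. Let $K$ be the projection of $P^{v_3}$ to the $xy$-plane. We claim that
\begin{equation}
\label{eq:claim}
\text{there is a lattice point $q\in K$ with $sq\in K$ for some $s\ge\tfrac43$.}
\end{equation}
This is enough. Indeed, $P^{v_3}\subseteq\{0\le z\le1\}$, so $P$ has points with $0\le z\le1$ over both $q$ and $\frac43q$. The segment from the second one to $v_3$ passes over $q$ at height at least $a/4$. If $a\ge8$, then $(q,2)\in P$, although $v_3$ is the only lattice point of $P$ with $z>1$.

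To prove~\eqref{eq:claim} we may assume $0\notin K$. Then $C$ projects onto at least two of $(1,0)$, $(0,1)$, $(1,1)$. Exchanging $x$ and $y$ if needed, $K$ contains $(1,0)$ and one of the other two. Let $(a_1,\mu_1)$ and $(\mu_2,a_2)$ be the projections of $v_1$ and $v_2$, where $\mu_i\in\{0,1\}$ and $a_i\notin\{0,1\}$.
\begin{itemize}
\item If $\mu_1=0$, then $a_1\ge2$ because $0\notin K$, and $q=(1,0)$ works. In the same way, $q=(0,1)$ works if $\mu_2=0$ and $(0,1)\in K$.

\item If $\mu_1=\mu_2=1$, then $K$ contains one of $(2,1),(-1,1)$ and one of $(1,2),(1,-1)$. The midpoint of these two points is $\frac32q$ with $q\in\{0,1\}^2$, and $q\in K$ in each of the four cases.

\item In the remaining case $\mu_1=1$, $\mu_2=0$ and $(0,1)\notin K$. So $C$ projects onto $\{(1,0),(1,1)\}$ and $a_1\ge2$. Consider the segment from $(a_1,1)$ to $(0,a_2)$. If $a_2\ge2$, it contains $s(1,1)$ with
\[
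\frac1s=1-\Big(1-\frac1{a_1}\Big)\Big(1-\frac1{a_2}\Big)\le\frac34 .
\]
If $a_2<0$, it contains $s(1,0)$ with $s=a_1|a_2|/(1+|a_2|)$. This is at least $\frac43$ unless $(a_1,a_2)=(2,-1)$. But then $x-y$ maps all lattice points of $P$ into $\{0,1\}$, and $P$ is not wide.\qedhere
\end{itemize}
\end{proof}

\section{Consequences for the enumeration}
\label{sec:enumeration}

The results above justify the recursive procedure of~\cite{BS}.

\begin{corollary}
Let $n\ge7$. From a finite complete list of the wide lattice $3$-polytopes of size $n-1$, one can compute a finite complete list of those of size $n$.
\end{corollary}

\begin{proof}
A merged polytope $P$ is determined by the members $P^v$ and $P^w$ of the given list, a vertex of each, and an equivalence between the two copies of $P^{vw}$ left by removing these vertices. As $P^{vw}$ is three-dimensional, that equivalence is determined by the images of four of its lattice points. So there are finitely many merged candidates. By Theorem~\ref{thm:main}, every other polytope is among the finitely many candidates of Corollary~\ref{cor:spiked} and Theorem~\ref{thm:boxed}. It remains to keep the candidates that are wide and have size $n$, and to remove repetitions.
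\end{proof}

\begin{remark}
Starting from the $76$ polytopes of size six in~\cite{BS6}, Blanco and Santos obtained $496$, $2675$, $11698$, $45035$ and $156464$ polytopes of sizes $7$ to $11$. These numbers are the output of their computation, which we have not repeated. They also reduce the spiked and boxed candidates to explicit lists of representatives, a step that our version of the procedure leaves to the final filtering.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BS5}
M.~Blanco and F.~Santos, Lattice 3-polytopes with few lattice points, \emph{SIAM J. Discrete Math.} 30 (2016), 669--686. arXiv:1409.6701.

\bibitem{BS6}
M.~Blanco and F.~Santos, Lattice 3-polytopes with six lattice points, \emph{SIAM J. Discrete Math.} 30 (2016), 687--717. arXiv:1501.01055.

\bibitem{BS}
M.~Blanco and F.~Santos, Enumeration of lattice 3-polytopes by their number of lattice points, \emph{Discrete Comput. Geom.} 60 (2018), 756--800. arXiv:1601.02577.

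\bibitem{Fulton}
W.~Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{Karpenkov}
O.~Karpenkov, Completely empty pyramids on integer lattices and two-dimensional faces of multidimensional continued fractions, \emph{Monatsh. Math.} 152 (2007), 217--249. arXiv:math/0510482.

\bibitem{KR}
M.~R.~Khan and K.~M.~Rogers, An exposition of White's characterization of empty lattice tetrahedra. arXiv:1610.01981.

\bibitem{PRV}
B.~Poonen and F.~Rodriguez-Villegas, Lattice polygons and the number 12, \emph{Amer. Math. Monthly} 107 (2000), 238--250.

\bibitem{Rabinowitz}
S.~Rabinowitz, A census of convex lattice polygons with at most one interior lattice point, \emph{Ars Combin.} 28 (1989), 83--96.

\bibitem{White}
G.~K.~White, Lattice tetrahedra, \emph{Canad. J. Math.} 16 (1964), 389--396.

\end{thebibliography}

\end{document}
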